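\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\w{\omega}
\def\G{\Gamma}
\def\ee{{\bf e}}
\def\SS{{\mathcal S}}
\def\rk{\mathop{\rm rk}}
\def\im{\mathop{\rm im}}
\def\pf{\noindent{\em Proof.\/} }
\def\qed{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{{\bf Invariant function singularities \\ and the complex crystallographic groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which irreducible complex crystallographic reflection groups with non-real linear part are
monodromy groups of isolated function singularities invariant under a finite group. The monodromy acts on a
hyperplane in the dual of a character subspace whose intersection form is semi-definite of corank 1.
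The split groups with linear parts $G(4,2,n)$, $G_{12}$ and $G_{31}$ do not occur, and all the others do.
We also extend the theorem of Goryunov and Kerner on $P_8$ to arbitrary finite smoothable symmetry groups of
parabolic singularities, with a case-free proof.
\end{abstract}

Weyl groups are the monodromy groups of simple singularities, absolute or boundary \cite{A,AGV}, and a cyclic
symmetry brings in some of the Shephard--Todd groups \cite{G}. The complex crystallographic groups, classified by
Popov \cite{P}, entered the subject through the cyclic symmetries of the parabolic singularities $J_{10}$, $X_9$
and $P_8$ \cite{GM,X9,GK}. The last of these papers, by Goryunov and Kerner, obtains seven groups of ranks at most 3.
In each case the intersection form on a character subspace of the vanishing homology has a one-dimensional kernel,
and the group acts on the cocycles taking a fixed non-zero value on a generator of the kernel.

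Parabolic singularities can give only groups of bounded rank, whereas Popov's list contains infinite series.
However, the construction requires the form to be semi-definite on one character subspace only. We therefore apply it
to all isolated singularities invariant under a finite group, and find its exact range (Theorem \ref{Tmain}):

\begin{quote}
{\em An irreducible crystallographic group with non-real linear part $L$ is obtained if and only if it is not a
semi-direct product with $L=G(4,2,n)$, $G_{12}$ or $G_{31}$.}
\end{quote}

Some of the new realisations are very simple. With $\w=e^{2\pi i/3}$, we have
$$
\begin{array}{|c|c|c|}
\hline
f & x,y,z\mapsto & {\rm affine\ group}\\
\hline
x^8+y^4+z^2 & ix,\ -iy,\ z & [K_{29}]\\
x^6+y^3+z^3 & \w x,\ \bar\w y,\ z & [K_{33}]\\
x^{12}+y^3+z^2 & \w x,\ \bar\w y,\ z & [K_{34}]\\
\hline
\end{array}
$$
In general we use more variables and abelian symmetry groups. Instead of Dynkin diagrams we compute periods.
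The main device, cancellation of Gamma factors in character subspaces of Fermat hypersurfaces, comes from Katz's
study of the Dwork family \cite{K}. We also rely on the theory of hypergeometric groups \cite{BH}.

\medskip
The paper has four sections.

Section 1 puts the crystallographic groups into the form we need.

Section 2 defines the equivariant monodromy and shows how to recognise it from periods.

Section 3 constructs the singularities.

Section 4 excludes the remaining groups and proves the main theorem. It ends with a return to the parabolic
singularities, where the symmetry group no longer has to be cyclic.

\section{The crystallographic groups}

By a {\em crystallographic group\/} we mean a discrete cocompact group $M$ of motions of $\C^n$ generated by affine
reflections, up to affine conjugacy. We write $\bar h$ for the linear part of $h\in M$, $L$ for the linear part of $M$,
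and $T$ for its translation lattice. The group is {\em split\/} if $M=L\ltimes T$. Throughout, $L$ is irreducible and
not real. (Groups with real $L$ have a continuous modulus.) For such a finite $L$, cocompactness follows from the absence
of a fixed point: then $T\ne0$, and $L$ is irreducible over the reals. Standard facts on the Shephard--Todd groups are
taken from \cite{LT}. We set $\ee(a)=e^{2\pi ia}$ and $\N=\{0,1,\dots\}$.

The groups of rank 1 are $\Pi_m=[K_3(m)]$, $m=3,4,6$. They are the triangle groups generated by rotations
$s_1,s_2,s_3$ through the angles $2\pi/m_i$, with $s_1s_2s_3=1$. Here $(m_1,m_2,m_3)$ is, in any order, $(3,3,3)$,
$(4,4,2)$ or $(6,3,2)$. We quote two facts from Popov's classification \cite[Table 2]{P} (see also \cite{R}).

\begin{itemize}
\item[(P1)] The primitive $L$ of rank at least 2 are the $G_k$ with $k=4$, 5, 8, 12, 24, 25, 26, 29, 31, 32, 33, 34.
Each has one split group $[K_k]$, except that $G_{26}$ has two. Their lattices are spanned by the orbit of a root of
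order 2 and of order 3 respectively.
\item[(P2)] The only non-split groups are $[G(4,2,n)]^*$, $[K_{12}]^*$ and $[K_{31}]^*$. The last two have the same
lattices as $[K_{12}]$ and $[K_{31}]$.
\end{itemize}

For imprimitive $L$ we use wreath products, as in \cite{R}. Let $\Pi=\Pi_m$ and $n\ge 2$. A reflection in
$\Pi\wr S_n$ is either {\em diagonal}, a rotation of one coordinate, or {\em transposing}, conjugate under $S_n$ to
$(g,g^{-1},1,\dots,1)(12)$. The product of all the entries is a homomorphism $\Pi\wr S_n\to\Pi^{ab}$. Denote by
$W_n(\Pi,S)$ the inverse image of a subgroup $S\subset\Pi^{ab}$.

Call $M\subset\Pi\wr S_n$ {\em full\/} if it is generated by reflections, permutes the coordinates transitively, and the
stabiliser of the first coordinate acts on it as $\Pi$. Then $\Pi'=\{g:(g,1,\dots,1)\in M\}$ is normal in $\Pi$.

\begin{lem}\label{Lfull}
Let $M$ be full, with image $S$ in $\Pi^{ab}$. If $n\ge3$ or $\Pi/\Pi'$ is abelian, then $M=W_n(\Pi,S)$.
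\end{lem}

\pf Choose $n-1$ transposing reflections in $M$ whose transpositions form a tree. After conjugation by an element
of $\Pi^n$ they generate $S_n$. Let $\Pi_1$ be the set of $g$ with $(g,g^{-1},1,\dots,1)\in M$. It contains the entries
of all the reflections of $M$, and so generates $\Pi$. For $n\ge3$, the commutators of $(g,g^{-1},1,\dots)$ and
$(g',1,g'^{-1},\dots)$, $g,g'\in\Pi_1$, show that $\Pi/\Pi'$ is abelian. If $\Pi/\Pi'$ is abelian, then $M$ contains all
the tuples whose product is in $\Pi'$. Hence $M\supset W_n(\Pi,0)$. \qed

\begin{pr}\label{Pimp}
A crystallographic group $M$ with $L=G(m,p,n)$, $n\ge2$, is a full subgroup of $\Pi_m\wr S_n$, $m=3,4,6$.
If $L\ne G(4,2,n)$, then $M$ is one of the following:

{\rm (a)} $W_n(\Pi_m,S)$, where $S$ is $\Pi_m^{ab}$, or $\langle s_i\rangle$, or $0$ (the last for $n\ge3$);

{\rm (b)} the subgroup of $\Pi_6\wr S_2$ generated by $(s_1,s_2)$ and $(12)$, where $(m_1,m_2)$ is $(6,2)$ or $(6,3)$.
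\end{pr}

\pf As above, we choose the origin and scale the coordinates so that $S_n\subset M$. A non-zero multiple of the
projection to the first axis is an integer combination of elements of $L$. Indeed, take $1-\rho$ for a diagonal
reflection $\rho$ if $p<m$. If $p=m$, then $n\ge3$, and we take $(1-\rho)(1-\rho')$ with
$\rho={\rm diag}(\zeta,\zeta^{-1},1,\dots)$, $\rho'={\rm diag}(\zeta,1,\zeta^{-1},\dots)$, $\zeta=\ee(1/m)$.
So $T$ projects onto a lattice, the group induced on the first coordinate is $\Pi_m$, and $M$ is full.

The image $S$ of $M$ is generated by classes of rotations. Apart from those in (a), such subgroups exist only for $m=4$.
They are $\langle s_1^2\rangle$ and $\langle s_1^2,s_3\rangle$ with $m_3=2$, and give $L=G(4,2,n)$.

By Lemma \ref{Lfull}, it remains to consider $n=2$ with $Q=\Pi/\Pi'$ non-abelian. Since $L$ is not real, $\Pi'$ contains
a rotation. It contains no $s_i$, so it is the normal closure of a proper power of an $s_i$ of order 4 or 6.
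Order 4 gives $L=G(4,2,2)$. Order 6 gives $Q=S_3$ or $A_4$.

In the last two cases, $M/\Pi'^2\subset Q\wr S_2$ meets $Q^2$ in the graph of an automorphism $\theta$. As $Q$ has
trivial centre, $M/\Pi'^2$ is the normaliser of the graph. So $M$ is determined up to conjugacy by the class of $\theta$
in ${\rm Out}(Q)$. This class is trivial for $S_3$. For $A_4$ it is the non-trivial one, because $\theta$ inverts the
generating set $\Pi_1$. The groups (b) have just these $Q$ and $\theta$: for them $\Pi'$ is the normal closure of
$s_1^{m_2}$, and $\theta$ exchanges $s_1$ and $s_2$. \qed

\section{The symmetries}

\subsection{Equivariant monodromy}

Let $f:(\C^N,0)\to(\C,0)$ have an isolated singularity and be invariant under a finite group $G$. Let $V$ be its
Milnor fibre. For an irreducible representation $\chi$ of $G$ set $H_\chi={\rm Hom}_G(\chi,H_{N-1}(V,\C))$.
In all our constructions $\chi$ is one-dimensional, and $H_\chi$ is the character subspace. The intersection form,
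multiplied by $i$ if $N$ is even, gives a hermitian form on $H_\chi$. The monodromy group of the invariant miniversal
deformation of $f$ preserves this form and fixes its kernel pointwise.

\begin{dfn}{\em
The triple $(f,G,\chi)$} realises {\em a group $M$ if the form on $H_\chi$ is semi-definite with a one-dimensional kernel
$\C\delta$, and the monodromy group acts as $M$ on the hyperplane $E=\{\xi\in H_\chi^*:\xi(\delta)=1\}$.}
\end{dfn}

This is the construction of \cite{GM,X9,GK}. Note that $H_\chi$ is the space of affine functions on $E$.
Ranks of operators $h-1$ will refer to this space.

Let $F$ be a small invariant deformation of $f$, and $h_1,\dots,h_k$ the monodromy operators of the family $F=b$ along a
distinguished system of loops around the critical values. By Picard--Lefschetz theory \cite{AGV},
\begin{equation}\label{Esum}
H_\chi=H_1\oplus\dots\oplus H_k,\qquad \im(h_j-1)\subset H_j,
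\end{equation}
where $H_j$ vanishes at the $j$th critical value. For generic $F$, the $h_j$ generate the monodromy group.

\begin{lem}\label{Lrec}
Suppose that the local system $H_\chi$ on the $b$-line is identified with an $(n+1)$-dimensional space
$\SS=\langle 1,\Phi_1,\dots,\Phi_n\rangle$ of multivalued functions. Let $M$ be the group of affine transformations
undergone by $(\Phi_1,\dots,\Phi_n)$. Assume that

{\rm (i)} the linear part of $M$ is finite and irreducible;

{\rm (ii)} $\sum\rk(h_j-1)=n+1$;

{\rm (iii)} the critical values with $\rk(h_j-1)>1$ do not split under small invariant perturbations of $F$.

\noindent Then $M$ has no fixed point, and $(f,G,\chi)$ realises $M$.
\end{lem}

\pf By (ii), $H_j=\im(h_j-1)$ for all $j$. Perturb $F$ generically. If $\dim H_j\le1$, at most one of the critical
values born from the $j$th has non-trivial monodromy, and this monodromy is $h_j$. With (iii), this shows that the $h_j$
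generate the whole monodromy group.

The images of the $h_j-1$ span $H_\chi$, so there is no non-zero invariant functional. Hence $M$ has no fixed point, and
the invariant cycle $\delta$ corresponding to $1\in\SS$ lies in the kernel of the form. The form is not zero, since the
monodromy is not trivial. By (i), it is definite on $H_\chi/\C\delta$. \qed

\subsection{Periods}\label{Sper}

Let $f=X_1+\dots+X_N$ be a sum of $N\ge2$ monomials in $N$ variables, quasi-homogeneous of degree 1, with an isolated
singularity. We write any monomial $\psi$ as $\prod X_i^{\nu_i(\psi)}$ with rational $\nu_i(\psi)$. Take monomials
$\phi_1,\dots,\phi_r$ of degrees $1-\kappa_j<1$, and set $F=f+\sum t_j\phi_j$. By quasi-homogeneity, $F$ may be regarded
as a small deformation for any $t$. Let $G$ be the group of all diagonal transformations preserving the $X_i$ and the $\phi_j$.

Fix a monomial $\psi$ of integer degree $\ell$, divisible by $x_1\cdots x_N$, and let $\chi$ be its character.
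We call {\em periods\/} the integrals of
$$
\frac{\psi}{(b-F)^\ell}\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_N}{x_N}
$$
over the classes in $H_N(\C^N\setminus\{F=b\})\cong H_{N-1}(V)$. As a local system, the space of periods is a
quotient of $H_\chi$.

The $G$-module $H^{N-1}(V,\C)$ is isomorphic to $\Omega^N/df\wedge\Omega^{N-1}$ \cite{W}. So $\dim H_\chi$ is the number
of elements of a monomial basis of the local ring which, after multiplication by $x_1\cdots x_N$, differ from $\psi$ by
a Laurent monomial in the $X_i$ and $\phi_j$. For a summand $x^D$ of $f$, the exponent of $x$ in this product runs
through the non-zero residues modulo $D$.

Say that $K,K'\in\N^r$ are in the same {\em class\/} if $\nu_i(\phi^K)\equiv\nu_i(\phi^{K'})$ modulo $\Z$ for all $i$.
The next lemma is the usual construction of $\G$-series \cite{GZK}.

\begin{lem}\label{Lper}
After the $t_j$ are multiplied by suitable non-zero constants, the sum over any class of the terms
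\begin{equation}\label{Eterm}
\frac{t^K\,b^{-\kappa\cdot K}}{K!\ \G(1-\kappa\cdot K)\,\prod_i\G(1-\nu_i(\psi\phi^K))}
\end{equation}
is a period for large $|b|$.
\end{lem}

\pf Put $T_i=X_i/b$ and $T_0=1-\sum T_i$. There is a compact cycle $P$, the Pochhammer cycle, on which all the
$\log T_i$ are single-valued and
$$
\int_P\prod_{i=0}^NT_i^{\nu_i-1}\,dT_1\cdots dT_N=
\frac1{\G(\sum\nu_i)}\prod_{i=0}^N\frac{2\pi i\,\ee(-\nu_i/2)}{\G(1-\nu_i)}
$$
for all complex $\nu_i$ \cite[Section 6]{B}. It lifts to the $x$-space. Expand $(b-F)^{-\ell}$ in powers of $t$, and
apply the formula with $\nu_0=1-\ell-|K|$. The factor $\G(\ell+|K|)$ of the binomial coefficient cancels, and we get the
sum of all the terms (\ref{Eterm}). The lifts of $P$ are permuted by the diagonal symmetries of $f$, which multiply the
$K$th term by the character of $\psi\phi^K$. These characters separate the classes. \qed

We write $\doteq$ for equality on a class up to a factor $c_0c_1^{K_1}\cdots c_r^{K_r}$ with non-zero constants $c_j$.
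The reflection and multiplication formulas give
\begin{equation}\label{Egauss}
\frac1{\G(1-\nu)}\doteq\G(\nu)\quad(\nu\notin\Z),\qquad\quad \G(1+Dk)\doteq\prod_{a=1}^D\G\Big(k+\frac aD\Big).
\end{equation}
Here $\nu$ and $k$ are affine functions of $K$, and $\nu$ is constant modulo $\Z$ on the class.

\section{The singularities}

\subsection{Hypergeometric groups}

\begin{pr}\label{Phyp}
Let $A\in GL_n(\C)$, and let $r$ be an affine reflection not fixing the origin. Assume that $A$ and $\bar r$ generate a
finite group, and that neither $A$ nor $B=A\bar r$ has eigenvalue $1$. Let $q\ge1$ be such that all the non-trivial $q$th
roots of unity are eigenvalues of $A$. If the group
$$M=\langle A^q,\ A^jrA^{-j}\ (0\le j<q)\rangle$$
has irreducible linear part, then it is realised by a Fermat polynomial with a diagonal symmetry group.
\end{pr}

\pf Let $\ee(-a_j)$ and $\ee(-b_j)$, $0<a_j,b_j<1$, be the eigenvalues of $A$ and $B$. By irreducibility, these $2n$
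numbers are distinct. By Levelt's theorem \cite[Theorem 3.5]{BH}, $A$ and $B$ are the monodromies at $z=\infty$ and $z=0$
of the hypergeometric equation $\prod(\vartheta+b_j-1)y=z\prod(\vartheta+a_j)y$, $\vartheta=z\,d/dz$.
The functions $\Phi$ for which $\vartheta\Phi$ is a solution form a space $\SS$ with the basis
\begin{equation}\label{Ehyp}
1,\qquad \Phi_j=\sum_{k\in1-b_j+\N}\ \frac{\prod_i\G(k+a_i)}{k\,\prod_i\G(k+b_i)}\,z^k\qquad(j=1,\dots,n).
\end{equation}
The equation has $n-1$ independent solutions holomorphic at $z=1$. So the monodromy of $(\Phi_j)$ there is an affine
reflection $r'$ with linear part $\bar r$, up to the orientation of the loop. We put the origin at the fixed point of the
monodromy at infinity.

Take a large common denominator $D$ of the $a_j$ and $b_j$. Let $c_1,\dots,c_{D-q}$ be the list formed by
\begin{itemize}
\item the fractions $1/D,\dots,(D-1)/D$ other than the $b_j$, and
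\item the $a_j$ other than $1/q,\dots,(q-1)/q$.
\end{itemize}
Set
$$
f=x_1^D+\dots+x_{D-q}^D+u^D,\qquad \phi=x_1\cdots x_{D-q},\qquad \psi=u^{a}\prod x_i^{Dc_i}.
$$
Here $0<a<D$ is chosen to make the degree of $\psi$ an integer. If it is an integer without $u$, we omit this variable.

Put $k=K/D$. The classes contributing to $\dim H_\chi$ are those with all $k+c_i\notin\Z$, that is, $k\equiv0$ and
$k\equiv-b_j$ modulo $\Z$. So $\dim H_\chi=n+1$. We have $\kappa K=qk$, hence the class $k\equiv0$ gives a non-zero
constant period. On the class $k\equiv-b_j$, the coefficient in (\ref{Eterm}) is, by (\ref{Egauss}),
$$
\doteq\ \frac{\G(qk)\prod\G(k+c_i)}{\G(1+Dk)}\ \doteq\ \frac{\G(k)\prod\G(k+a_i)}{\G(k+1)\prod\G(k+b_i)}\,.
$$
The exponential factor is the same for all $j$. Thus the periods form the space $\SS$ with $z={\rm const}\cdot t^D/b^q$.
The local monodromies on the $b$-line are $A^q$ at $b=0$ and $q$ conjugates of $r'$. The sum of the ranks is
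$(n+1-q)+q=n+1$.

Let us check condition (iii) of Lemma \ref{Lrec} at $b=0$. The invariant miniversal deformation is $f+P(\phi)$ with a
polynomial $P$. At its critical points $Dx_i^D=-\phi P'(\phi)$ for all $i$. So either the point is the origin, or
$\phi^q=(-P'(\phi)/D)^{D-q}$. For $P$ close to $t\phi$, $t\ne0$, the points of the second kind stay away from the origin
and from the zero level. Hence the lemma applies.

In particular there is no fixed point, so $r'$ does not fix the origin. A homothety now takes $r'$ to $r$. \qed

\begin{pr}\label{Pprim}
Each of $G_4,G_{12},G_{24},G_{29},G_{31},G_{32},G_{34}$ is the linear part of a crystallographic group realised by a
Fermat polynomial.
\end{pr}

\pf Let $q=n+1$ and $a_j=j/q$. Take the $b_j$ from the table, and let $A$ and $B$ be the companion matrices with the
eigenvalues $\ee(-a_j)$ and $\ee(-b_j)$.
$$
\begin{array}{|c|l|c|c|c|}
\hline
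n & \quad b_j & {\rm field} & {\rm order\ of\ }\bar r & L\\
\hline
2 & 5/12,\ 11/12 & \Q(\w) & 3 & G_4\\
2 & 1/8,\ 3/8 & \Q(\sqrt{-2}) & 2 & G_{12}\\
3 & 1/7,\ 2/7,\ 4/7 & \Q(\sqrt{-7}) & 2 & G_{24}\\
4 & 3/8,\ 1/2,\ 3/4,\ 7/8 & \Q(i) & 2 & G_{29}\\
4 & 1/3,\ 7/12,\ 2/3,\ 11/12 & \Q(i) & 2 & G_{31}\\
4 & 1/3,\ 1/2,\ 2/3,\ 5/6 & \Q(\w) & 3 & G_{32}\\
6 & 1/4,\ 5/12,\ 1/2,\ 2/3,\ 3/4,\ 11/12 & \Q(\w) & 2 & G_{34}\\
\hline
\end{array}
$$
The matrices are integral over the field shown. In each row the $a_j$ and $b_j$ interlace, so $\langle A,B\rangle$ is
irreducible and preserves a definite hermitian form \cite[Sections 3 and 4]{BH}. Hence it is finite. Let $r$ be
$\bar r=A^{-1}B$ followed by the translation by an integral root. As $A^q=1$, the group $M$ of Proposition \ref{Phyp} is
generated by $q$ reflections, and it is discrete.

Its linear part $L$ is irreducible. Otherwise $A$ would permute the irreducible summands cyclically, and its spectrum would
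be invariant under a non-trivial rotation, which it is not. Further, $B^q\in L$, and either $\bar r$ or $B^q$ has a
non-real characteristic polynomial. So $M$ is crystallographic and realised. It remains to identify $L$.

In rows 2 and 3, the trace of $B^q$ generates the field shown. By Section 1, this forces $L=G_{12}$ and $G_{24}$.

In rows 1 and 6, $L$ is generated by reflections of order 3, so it is $G_4$ or $G_5$, respectively $G_{32}$. In $G_5$ the
reflections with a given eigenvalue form two conjugacy classes, each generating a $G_4$. An automorphism of order 3
preserves both classes. Hence row 1 gives $G_4$.

In rows 4, 5 and 7, $L$ is primitive. Otherwise its system of imprimitivity would be unique, and $A$, of prime order
$n+1$, would fix each of its lines. All the generators would then induce the same permutation, contrary to irreducibility.
So row 7 gives $G_{34}$, and each of rows 4 and 5 gives $G_{29}$ or $G_{31}$.

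In row 5, $B^{20}$ has $\w$ as a double eigenvalue. This is impossible in $G_{29}$, since only one of its degrees
$4,8,12,20$ is divisible by 3. In row 4, $A$ and $B$ are congruent modulo $1+i$ to the companion matrices of
$t^4+t^3+t^2+t+1$ and $t^4-1$. By Levelt's theorem, the latter generate $S_5$ over $\Z$. The kernel of the reduction of
$L$ is a 2-group. So $9$ does not divide $|L|$, and $L\ne G_{31}$. \qed

\subsection{The infinite series}

\begin{pr}\label{Pser}
The groups $W_n(\Pi_m,S)$ with $S=\Pi_m^{ab}$ or $\langle s_i\rangle$, $n\ge2$, and with $S=0$, $n\ge3$, are realised with
diagonal symmetry groups.
\end{pr}

\pf {\em Step 1: a model for the group.} Consider the functions
$$
\Psi(Z)=\int Z^{\beta-1}(Z^d-1)^{\alpha-1}dZ,\qquad R(Z)=(\tau Z)^p+c\,\tau Z+\eta\,\frac{Z^d}{Z^d-1}\,,
$$
with the following data:
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
{\rm case} & S & d & \beta & \alpha & p & \eta\\
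\hline
{\rm I} & \Pi_m^{ab} & 1 & 1/m_1 & 1/m_2 & n & 0\\
{\rm II} & \langle s_1\rangle & 1 & 1/m_1 & 1/m_2 & n-1 & \ne0\\
{\rm III} & 0 & 2 & 1 & 1/m & n-2 & \ne0\\
\hline
\end{array}
$$
We put $c=0$ if $p=1$. The number $\gamma=d(1-\alpha)-\beta$ lies strictly between 0 and 1, and $R$ has degree $n$.
The monodromy group of $\Psi$ is $\Pi_m$. For $d=1$ it is generated by $s_1$ and $s_2$, and for $d=2$ by two rotations
through $2\pi/m$ with distinct centres.

Let $Z_1(b),\dots,Z_n(b)$ be the roots of $R=b$, and $\Phi_i=\Psi(Z_i(b))$. Take $\tau$ and $c$ generic and $\eta$ small.
Then $R$ has $p-1$ simple critical points near those of its polynomial part and, if $\eta\ne0$, two more near each of its
$d$ finite poles. Their critical values are distinct, and each gives a transposing reflection of the vector $(\Phi_i)$.
Further singular values are $R(0)$ and $R(1)$ in case I, and $R(0)$ in case II. They give diagonal reflections $s_1,s_2$
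and $s_1$ respectively.

In all three cases there are exactly $n+1$ singular values, each with a reflection as its monodromy. The monodromy
group is full, so it is $W_n(\Pi_m,S)$ by Lemma \ref{Lfull}. Consequently $\SS=\langle1,\Phi_1,\dots,\Phi_n\rangle$ has
dimension $n+1$ and is spanned by the continuations of any of its non-constant elements.

{\em Step 2: a series in $\SS$.} Let $Z(b)$ be a root tending to infinity with $b$. Write $R=R_0+R_1$ with
$R_0=(\tau Z)^p$, and let $Z_0=b^{1/p}/\tau$. Lagrange's formula reads
$$
\frac d{db}\Psi(Z(b))=\sum_{l\ge0}\frac{(-1)^l}{l!}\frac{d^l}{db^l}\Big(R_1(Z_0)^l\,\frac d{db}\Psi(Z_0)\Big).
$$
We substitute the binomial expansion
$$
\Big(\frac{Z^d}{Z^d-1}\Big)^l d\Psi=\sum_{k\in\gamma/d+\N}
\frac{\G(\beta/d+k+l)}{\G(1-\alpha+l)\,\G(1-\gamma/d+k)}\,Z^{-dk}\,\frac{dZ}Z\,.
$$
Up to an additive constant, this gives
\begin{equation}\label{Eser}
\Psi(Z(b))=\frac1p\sum\frac{\G(\beta/d+k+l)\,\G(\nu)\ \tau^{dk}(-\eta)^l(-c)^j\,b^{\nu-l-j}}
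{\G(1-\gamma/d+k)\,\G(1-\alpha+l)\,\G(1+\nu-l-j)\ l!\,j!}\,.
\end{equation}
Here $k\in\gamma/d+\N$, $l,j\in\N$, and $\nu=(j-dk)/p\notin\Z$. The part of the sum with $\nu\equiv-\gamma/p$ modulo $\Z$
is an eigencomponent for the monodromy around $b=\infty$. So it is a non-constant element $\Phi$ of $\SS$.

{\em Step 3: the singularity.} Introduce variables $y_a$ and $z_a$, $1\le a\le12$, omitting
$$
y_a\quad{\rm if}\quad \frac a{12}\in\frac1d\Z\ \ {\rm or}\ \ \frac a{12}=1-\frac\gamma d\,,\qquad\quad
z_a\quad{\rm if}\quad \frac a{12}=1\ \ {\rm or}\ \ \frac a{12}=1-\alpha.
$$
This leaves $11-d$ variables $y_a$ and 10 variables $z_a$. Set
$$
f=w^p+wv^{12/d}+x^{12}+\sum y_a^{12}+\sum z_a^{12}+u^{12},
$$
$$
\phi_1=vx\prod y_a,\qquad\phi_2=x\prod z_a,\qquad\phi_3=w,
$$
$$
\psi=wv^{12/d}\,x^{12\beta/d}\,u^{a_0}\prod y_a^a\prod z_a^a.
$$
As before, $u$ only serves to make the degree of $\psi$ an integer. In case I we omit the $z_a$ and $\phi_2$.
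If $p=1$ we omit $w$, $v$ and $\phi_3$. The singularity of $f$ is isolated.

Write $K=(12k,12l,j)$. The exponents $\nu_i(\psi\phi^K)$ of the successive summands of $f$, other than $u^{12}$, are
$$
\nu,\qquad 1+dk,\qquad \beta/d+k+l,\qquad k+a/12,\qquad l+a/12,
$$
and $\kappa\cdot K=l+j-\nu$. None of these exponents is an integer on the class $k\equiv\gamma/d$, $l\equiv0$,
$\nu\equiv-\gamma/p$. By (\ref{Egauss}), the coefficient in (\ref{Eterm}) on this class is
$$
\doteq\ \frac{\G(\nu)\,\G(\beta/d+k+l)}{j!\,\G(1+\nu-l-j)}\cdot
\frac{\G(1+dk)\prod\G(k+a/12)}{(12k)!}\cdot\frac{\prod\G(l+a/12)}{(12l)!}\,.
$$
The second factor is $\doteq1/\G(1-\gamma/d+k)$, and the third is $\doteq1/(l!\,\G(1-\alpha+l))$. This is the coefficient
in (\ref{Eser}). For $p=1$ the factor $\G(\nu)\G(1+dk)=\G(-dk)\G(1+dk)\doteq1$ is absent, and the conclusion is the same.
Thus $\Phi$ is a period, with $\tau^d$, $\eta$, $c$ proportional to $t_1^{12}$, $t_2^{12}$, $t_3$. Hence all the elements
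of $\SS$ are periods.

{\em Step 4: the dimension.} We count the pairs $(k,l)$ modulo $\Z$ contributing to $H_\chi$. The $y_a$ require
$k\in\frac1d\Z$ or $k\equiv\gamma/d$. The $z_a$ require $l\equiv0$ or $l\equiv\alpha$, and in case I we have $l=0$.
The variable $x$ requires $\beta/d+k+l\notin\Z$.

The local ring of $w^p+wv^{12/d}$ has the basis consisting of $v^{12/d-1}$ and the $w^av^{a'}$ with $a<p$, $a'<12/d-1$.
Since $G$ fixes $w$, a pair counts once if $dk\in\Z$ and $p$ times otherwise. This is also true for $p=1$.

So the pair $(\gamma/d,0)$ contributes $p$, while $(\gamma/d,\alpha)$ is excluded by $x$. The other contributing pairs are
$(0,0)$ in case I; $(0,0)$, $(0,\alpha)$ in case II; and $(0,0)$, $(0,\alpha)$, $(\frac12,\alpha)$ in case III.
In each case $\dim H_\chi=n+1$. Therefore the period map identifies $H_\chi$ with $\SS$, and Lemma \ref{Lrec} applies.
\qed

\subsection{Functions in three variables}

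\begin{pr}\label{Pthree}
The groups $[K_{29}]$, $[K_{33}]$, $[K_{34}]$ are realised by the singularities in the table of the introduction.
The two groups with linear part $G_{26}$ are realised by $x^3y+y^4+z^2$ and $x^6+y^3+z^2$ with the symmetry $x\mapsto\w x$.
\end{pr}

\pf $\mathbf{[K_{29}],\ [K_{34}]}$. Apply Section \ref{Sper} with $\phi=xy$ and $\psi=x^2yz$. The additional symmetry
$z\mapsto-z$ changes neither the deformation nor $H_\chi$. With $k=K/8$, respectively $k=K/12$, the non-constant periods
have the coefficients
$$
\doteq\frac{\G(5k)\G(k+\frac14)\G(2k+\frac14)}{\G(1+8k)},\qquad\quad
\doteq\frac{\G(7k)\G(k+\frac16)\G(4k+\frac13)}{\G(1+12k)}\,.
$$
By (\ref{Egauss}), we obtain the functions (\ref{Ehyp}) for rows 4 and 7 of Proposition \ref{Pprim}. Counting monomials
gives $\dim H_\chi=5$ and $7$. All the non-trivial local monodromies are reflections, so Lemma \ref{Lrec} applies.

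\medskip
$\mathbf{[K_{33}]}$. Let $\chi$ be the character of $x$. The monomial forms in the $\chi$-part of
$\Omega^3/df\wedge\Omega^2$ have degrees $1,\frac43,\frac32,\frac32,\frac{11}6,\frac{11}6$. By \cite{St}, the intersection
form on $H_\chi$ is negative semi-definite of corank 1. The monodromy preserves a $\Z[\w]$-lattice, so it acts on $E$ as
a discrete group $M$ with finite linear part.

A generic function $f+axy+cz$ is Morse. Its two critical points on the $z$-axis contribute only to the trivial character.
The others form six free orbits with $x\ne0$ and distinct critical values. So $M$ is generated by six reflections of
order 2, whose roots form a basis of $H_\chi$. In particular $M$ has no fixed point.

The invariants $z,xy,x^3$ have degrees less than 1 and are local coordinates where $x\ne0$. Hence the pairs consisting
of an invariant lower order deformation of $f$ and its critical point with $x\ne0$ form an irreducible variety.
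Therefore the six reflections are conjugate in $M$, and $L$ is irreducible.

The product of the six reflections is the classical monodromy. Up to complex conjugation, its linear part has the
eigenvalues $\ee(\frac13),-1,-1,\ee(\frac56),\ee(\frac56)$. So $L$ is not real, and it is $G_{33}$ or imprimitive.
In the latter case all six generators are transposing. A cycle of length $l$ of a monomial matrix contributes to the
spectrum a coset of the $l$th roots of unity. Thus the product would have at least 4 cycles. By the Riemann--Hurwitz
formula, a transitive factorisation of such a permutation needs at least $5+4-2=7$ transpositions. Hence $L=G_{33}$.

\medskip
$\mathbf{G_{26}}$ (cf.\ \cite{GM,X9}). Both functions are parabolic, and for $\chi=\w$ the form is semi-definite of
corank 1. The quotients by the symmetry are the boundary singularities $C_4$ and $F_4$ \cite{A}. So the monodromy is
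generated by four reflections whose roots form a basis of $H_\chi$. Their orders are $3,3,3,2$ and $3,3,2,2$ respectively.

Both singularities are adjacent to $C_3$, that is, to $x^3y+y^3+z^2$, whose equivariant monodromy group is $G_{26}$
\cite{G}. So we may assume that three generators, of orders $3,3,2$, generate $G_{26}$ and fix the origin of $E$.
No larger finite reflection group of rank 3 contains $G_{26}$, so $L=G_{26}$. The fourth generator is an element of $L$
followed by a non-zero translation along its root. Hence $T$ is spanned by the orbit of a root, of order 3 in the first
case and of order 2 in the second. \qed

\section{Affine monodromy}

\subsection{The excluded groups}

By (\ref{Esum}), a group $M$ of rank $n$ realised by any triple $(f,G,\chi)$ has generators $h_1,\dots,h_k$ with
\begin{equation}\label{Erk}
\sum_j\rk(h_j-1)\le n+1.
\end{equation}
The generators need not be reflections. We have $\rk(h-1)=\rk(\bar h-1)$ if $h$ has a fixed point, and
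$\rk(h-1)=\rk(\bar h-1)+1$ otherwise.

\begin{pr}\label{Pno1}
Let $\Pi=\Pi_4$ and $m_3=2$. A crystallographic group with $L=G(4,2,n)$ satisfying {\rm(\ref{Erk})} is
$W_n(\Pi,\langle s_3\rangle)$. This group is not split.
\end{pr}

\pf By Proposition \ref{Pimp}, $M$ is full in $\Pi\wr S_n$. Let $\Sigma\to\PP^1$ be the connected $n$-sheeted covering
whose local monodromies at $k$ finite points are the permutations of the $h_j$. The fundamental group of the punctured
surface $\Sigma$ maps onto $\Pi$. A puncture over the $j$th point is a cycle of $h_j$, and the loop around it goes to the
product of the entries along the cycle.

Let $h_j$ have $c_j$ cycles, of which $\rho_j$ give rotations. Set $\epsilon_j=1$ if some cycle gives a non-trivial
translation, and $\epsilon_j=0$ otherwise. Then $\rk(h_j-1)=n-c_j+\rho_j+\epsilon_j$. Let $c_\infty\ge1$ be the number of
points over infinity, $\rho=\sum\rho_j$ and $\epsilon=\sum\epsilon_j$. The Riemann--Hurwitz formula turns (\ref{Erk}) into
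$$
2\,{\rm genus}(\Sigma)+c_\infty+\rho+\epsilon\le3.
$$
The product of all the entries of an element of $M$ has linear part $\pm1$, and $-1$ does occur. So $\rho\ge1$, and the
genus is 0.

If $\epsilon=1$, then $\Pi$ is generated by translations and the only rotation. This rotation has order 4, which
contradicts the condition on the products. Hence $\epsilon=0$, and $\Pi$ is generated by three loops with $g_1g_2g_3=1$.

Let $S$ be the image of $M$ in $\Pi^{ab}$. If $\rho=1$, then $S$ is generated by one of the $g_i$. If $\rho=2$, one of
the two rotations has order 4. The condition on the products then forces the other to belong to the same $h_j$.
So again $S$ is generated by one of the $g_i$, and $\Pi^{ab}/S$ is cyclic.

The elements of $\Pi^{ab}\cong\Z_2\times\Z_4$ with linear part $-1$ are $s_1^2$ and $s_3$. The quotient by $s_1^2$ is not
cyclic, so $S=\langle s_3\rangle$. The group $M$ contains a diagonal reflection, which must be conjugate to $s_3$.
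Thus $\Pi/\Pi'$ is cyclic, and Lemma \ref{Lfull} gives $M=W_n(\Pi,\langle s_3\rangle)$.

Suppose a copy of $L$ in this group fixed a point. The first coordinate of the point would be a centre of order 4.
The half-turn of this coordinate about it would lie in $M$, but its class is $s_1^2\notin S$. \qed

The second obstruction is a count of cocycles in the spirit of \cite{Sc}.

\begin{pr}\label{Pno2}
The split groups $[K_{12}]$ and $[K_{31}]$ have no generators satisfying {\rm(\ref{Erk})}.
\end{pr}

\pf We first find a cocycle $\xi:L\to\C^n/T$ which is not a coboundary, and such that each $\xi(g)$ is represented by a
vector in $\im(g-1)$.

For $G_{12}$ take the cocycle of $[K_{12}]^*$. The condition is empty if $g$ has no eigenvalue 1. Any other $g\ne1$ is a
reflection. All the reflections of $G_{12}$ are conjugate, so they all lift to reflections in $[K_{12}]^*$.

The group $G_{31}$ acts on $T_1=(1+i)^{-1}T/T\cong{\mathbb F}_2^4$ through its quotient $Sp_4({\mathbb F}_2)\cong S_6$.
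The module consists of the even subsets of a six-element set, modulo complementation. The odd subsets, modulo
complementation, form a torsor under $T_1$. Let $\xi$ be its cocycle. Every permutation fixes a point of the torsor:
take a cycle of odd length or, if there is none, every second element of each cycle. Suppose $\xi(g)=(g-1)x$ for all $g$.
The scalar $g=i$ shows that $x\in T_1$. Then $S_6$ fixes a point of the torsor, which is false.

Now let $h_j(x)=\bar h_jx+t_j$, $t_j\in T$, generate $M=L\ltimes T$ and satisfy (\ref{Erk}). Represent $\xi(\bar h_j)$ by
$v_j\in\im(\bar h_j-1)$. The space $Y=\bigoplus_j\im(\bar h_j-1)$ contains the $n$-dimensional subspace $Y_0$ of the tuples
$((\bar h_j-1)x)_j$. Since $\xi$ is not a coboundary, $(v_j)\notin Y_0$. By (\ref{Erk}), $\dim Y=n+1$ and every $h_j$ has
a fixed point, that is, $(t_j)\in Y$. Also $(t_j)\notin Y_0$, because $M$ has no fixed point.

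Changing $\xi$ by a coboundary, we may therefore assume that $v_j=\lambda t_j$ for some $\lambda\in\C$.
Then $\xi(\bar h)\equiv\lambda\,h(0)$ modulo $T$ for all $h\in M$, since both sides are cocycles. Translations $h$ give
$\lambda T\subset T$. But $h(0)\in T$ for all $h$, so $\xi=0$, a contradiction. \qed

\subsection{The main theorem}

\begin{thm}\label{Tmain}
Let $M$ be an irreducible complex crystallographic reflection group with non-real linear part $L$. Then $M$ is realised by
an isolated function singularity invariant under a finite group if and only if $M$ is not a split group with
$L=G(4,2,n)$, $G_{12}$ or $G_{31}$. When a realisation exists, the function can be chosen quasi-homogeneous and the
symmetry group abelian.
\end{thm}

\pf The split groups listed are excluded by Propositions \ref{Pno1} and \ref{Pno2}. We go through the others.

For rank 1, apply Proposition \ref{Phyp} with $q=1$, $A=s_1$, $r=s_2$.

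For the groups (b) of Proposition \ref{Pimp}, apply it with $q=1$, $A=(s_1,s_2)$, $r=(12)$. The fixed point of $A$ is not
on the mirror of $r$, since $s_1$ and $s_2$ have distinct centres. The linear part of $(Ar)^2$ is the scalar
$\bar s_1\bar s_2\ne1$, and the linear group is irreducible as $\bar s_1\ne\bar s_2$.

The groups (a) are covered by Proposition \ref{Pser}. So is $W_n(\Pi_4,\langle s_3\rangle)$, which is the non-split group
with $L=G(4,2,n)$ by Proposition \ref{Pno1} and (P2).

The groups $[K_5]$, $[K_8]$ and $[K_{25}]$ are realised by the invariant singularities $C_3^{(3,3)}$, $C_3^{(2,4)}$ and
$D_4^{(3)}$ of \cite[Theorem 4.1]{GK}. The remaining groups of (P1) and (P2) come from Propositions \ref{Pprim} and
\ref{Pthree}. Those obtained there for $G_{12}$ and $G_{31}$ are not split, by Proposition \ref{Pno2}. So they are
$[K_{12}]^*$ and $[K_{31}]^*$. \qed

\noindent
{\bf Remark.} The papers \cite{X9,GK} also allow the symmetry to multiply $f$ by a non-trivial character. The decomposition
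(\ref{Esum}) is not available then. We leave open whether all the excluded groups arise in that way.

\subsection{Parabolic singularities}

For parabolic functions such characters cause no difficulty. The next theorem extends the qualitative part of
\cite[Theorem 4.1]{GK} to all finite groups. It also explains the equality $\dim H_\chi=\tau$, which is verified there
partly case by case. The proof is an affine version of the argument of Lehrer and Springer for eigenspaces \cite{LS}.
Rains \cite[Section 5]{R} uses the same fixed loci to compute quotients of abelian varieties.

\begin{thm}
Let $f$ be a quasi-homogeneous singularity $P_8$, $X_9$ or $J_{10}$ on $\C^3$. Let $G$ be a finite group of
quasi-homogeneous automorphisms multiplying $f$ by a character. Assume that the equivariant miniversal deformation has
dimension $\tau\ge2$ and has smooth fibres, and that the character $\chi$ of $\Omega=dx\wedge dy\wedge dz/df$ is not real.
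Then $\dim H_\chi=\tau$, and the equivariant monodromy acts on $E$ as a crystallographic reflection group $M$.
The period map identifies the weighted projectivisation of the base of the deformation with $E/M$.
\end{thm}

\pf Let $U$ be the base of the lower order part of the ordinary miniversal deformation. The Hessian has the character of
$f$ multiplied by $\chi^{-2}\ne1$. So the equivariant base is $U^G$. Fix a smooth fibre $V$ over $u\in U^G$. Let
${\mathcal A}\subset H^2(V,\C)$ be the affine space of the classes which agree with $\Omega$ on the kernel of the
intersection form.

We use Looijenga's theorem \cite{L}. The monodromy group $W$ of the family over $U$ acts on $\mathcal A$ discretely and
cocompactly. The period map of $\Omega$ is a submersion off the discriminant, and it induces an isomorphism
$\PP(U)\cong{\mathcal A}/W$. Denote the quotient map by $\pi:{\mathcal A}\to\PP(U)$.

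Let $G$ act on $\mathcal A$ through its action on the cohomology, twisted by $\chi$. The fixed space is $E$. Near $u$ the
period map is an equivariant submersion whose fibres are the $\C^*$-orbits. So it maps a neighbourhood of $u$ in $U^G$
onto an open subset of $E$. Hence $\dim E=\tau-1$, and $E$ is an irreducible component of $\pi^{-1}(\PP(U^G))$.

Let $M$ be the group induced on $E$ by its stabiliser in $W$. The image of $E$ in the compact torus
${\mathcal A}/({\rm translations})$ is a component of an analytic subset. So $M$ is discrete and cocompact.
A generic point $a\in E$ lies on no other component of $\pi^{-1}(\PP(U^G))$. Therefore $wa\in E$, $w\in W$, implies $wE=E$.
The finite map $E/M\to\PP(U^G)$ is thus birational, and it is an isomorphism since its target is normal.

Over a Zariski open set, $E\to\PP(U^G)$ is a connected Galois covering with group $M$, inverted by the period map.
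The fibres of $U^G\setminus0\to\PP(U^G)$ are connected. Hence the equivariant monodromy group is $M$.

Let $M_0\subset M$ be generated by all the reflections. Remove from $E$ the fixed subspaces of codimension at least 2 of
the elements of $M$. Then $M/M_0$ acts freely on the connected quotient of the rest by $M_0$. The orbit space is a smooth
open part of a weighted projective space, with complement of codimension at least 2. It is simply connected, so $M=M_0$.
\qed

\end{document}
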